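\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\subset}{\subseteq}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Semidefinite representations of subquadratic size]
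{Semidefinite representations of subquadratic size\\
for convex hulls of real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the closed convex hull of a real algebraic curve of
degree $d$ in $\R^n$ has a semidefinite representation of size
$O(d^{3/2})$. The constant is absolute, and the curve may be singular,
reducible or unbounded. For a semi-algebraic subset of the curve with
$c$ connected components the bound is $O(d^{3/2}+\sqrt{dc})$. Thus the
size can be kept well below the genus and the number of ovals, both of
which may be quadratic in $d$. The main tool is a folding operation on
linear matrix inequalities that comes from the residue theorem. As a
consequence, every closed convex semi-algebraic set in the plane whose
boundary has degree $d$ has a representation of size $O(d^{3/2})$.
\end{abstract}

\maketitle

\section*{Introduction}

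A convex set $K\subset\R^n$ has a \emph{semidefinite representation of
size $N$} if it is the image, under an affine-linear map, of a set
$$\Bigl\{y\in\R^k\colon M_0+\sum_{j=1}^ky_jM_j\succeq0\Bigr\}$$
where the $M_j$ are real symmetric matrices of size at most $N$. Such a
representation turns linear optimization over $K$ into a semidefinite
program, whose cost is governed by $N$. For block diagonal matrices,
$N$ counts the sum of the sizes of all blocks.

Scheiderer \cite{s:curves} proved that the closed convex hull of every
one-dimensional semi-algebraic set has a semidefinite representation,
and deduced the Helton--Nie conjecture in the plane. For sets of higher
dimension the statement fails \cite{s:shadows}. The proof in
\cite{s:curves} passes through non-archimedean real closed fields and
gives no bound for $N$. The paper points out that effective versions
would be very desirable.

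Later work has quantified the theorem in two ways. The first concerns
the individual blocks. They can be taken of size
$1+\lfloor n/2\rfloor$ (\cite{s:soc} for $n=2$, \cite{s:nspace} in
general), which is optimal by \cite{av}. These results do not bound
the number of blocks. The second concerns the total size for special
curves. See \cite{he} for rational curves, \cite{s:one} for genus one,
and \cite{jz} for degree bounds on unions of intervals in the line.
Kummer and Sinn \cite{ks} represent convex hulls of ovals of
$M$-curves by hyperbolicity cones of controlled degree, and for
elliptic curves they obtain semidefinite representations whose size
depends only on the degree. Agostini, Kummer and Park \cite{akp}
construct the corresponding definite determinantal representations in
higher genus.

Here we bound the total size for all curves. Our main result (Theorem
\ref{main}) says the following. \emph{If $S\subset\R^n$ is a
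semi-algebraic subset of a curve of degree $d$, and if $S$ has $c$
connected components, then $\ol{\conv(S)}$ has a semidefinite
representation of size}
$$O\bigl(d^{3/2}+\sqrt{dc}\,\bigr).$$
The constant depends neither on $n$ nor on the curve. The bound becomes
$O(d^{3/2})$ when $S$ is the whole real curve, and also for closed
convex sets in the plane with boundary of degree $d$.

The proof has three steps. The first produces a representation of size
$d+g+c$ for $c$ arcs or ovals on a nonsingular curve of genus $g$. We
pass to a dividing double cover, map it to the line by the theorem of
Ahlfors \cite{ah} and Gabard \cite{ga}, and take trace forms. This use
of trace forms is close to Hanselka and Kummer \cite{hk}. In terms of
$d$ the resulting size is quadratic. What matters for us is that the
matrix is diagonal, except for $d$ rows and columns, and that its
diagonal part consists of evaluations at points of $S$.

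The second step halves the diagonal part, at the price of roughly
doubling the rest. By the residue theorem, two sets of points that
interlace on a real curve give almost the same matrix pencil, whatever
the genus is. One of the two copies can then be dropped. This folding
is in the spirit of the construction of Ben-Tal and Nemirovski
\cite{bn} for regular polygons, but it needs no symmetry.

Folding only relates points on the same connected component, and there
may be about $d^2/2$ components. In the third step we therefore connect
most of them by an auxiliary curve of small degree. In the plane we
show that any $r$ points lie on one connected component of a curve of
degree $O(\sqrt r)$. A curve in $n$-space with many components is shown
to lie on a surface of small degree, to which the plane curve can be
lifted.

We do not determine the optimal exponent. It lies between $1$ and
$3/2$, see Remark \ref{final}.

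Section \ref{s:prelim} fixes terminology. The three steps occupy
Sections \ref{s:trace}, \ref{s:fold} and \ref{s:connect}, and they are
combined in Section \ref{s:main}.

\section{Notations and preliminaries}\label{s:prelim}

\begin{lab}\label{curves}
All constants implied by $O(\cdot)$ are absolute. A \emph{curve}
$C\subset\A^n$ is a reduced closed $\R$-subvariety of pure dimension
one. Its degree $d$ is the sum of the degrees of its complex
irreducible components, and its genus $g$ is the sum of their geometric
genera. A general projection to the plane and the genus formula show
that $g=O(d^2)$, and that the nonsingular projective model $\wt C$ has
$O(d^2)$ points that lie over $\Sing(C)$ or at infinity.

If $C$ is irreducible over $\R$, it is either geometrically irreducible
or a union of two conjugate complex curves. In the second case all real
points lie in their intersection. In both cases, by Harnack's
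inequality, the number $r$ of connected components of $C(\R)$ satisfies
\begin{equation}\label{harnack}
r\>\le\>g+1+d+|\Sing(C)|.
\end{equation}
So the real locus of any curve of degree $d$ has $O(d^2)$ connected
components.
\end{lab}

\begin{lab}\label{signs}
Let $X$ be a nonsingular, projective, geometrically irreducible curve
over $\R$ with $X(\R)\ne\varnothing$. The components of $X(\R)$ are
called the \emph{circles} of $X$. Divisors on $X$ are
conjugation-invariant divisors on $X(\C)$. We write
$L(D)=\{f\in\R(X)^*\colon\dv(f)+D\ge0\}\cup\{0\}$ and
$\ell(D)=\dim L(D)$.

By Witt \cite{witt}, every locally constant distribution of signs on
the complement of a finite subset of $X(\R)$ is realized, outside a
finite set, by a rational function. After orienting the circles we can
speak of the sign of a real rational differential, and the same
statement follows for differentials.
\end{lab}

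The next lemma is known, compare \cite[Lemma 11.1]{hk}.

\begin{lem}\label{half}
Let $E$ be a divisor on $X$ with even multiplicity at every real point.
There are a divisor $G$ and a function $\rho\in\R(X)^*$, nonnegative on
$X(\R)$ where defined, with $E+\dv(\rho)=2G$.
\end{lem}

\begin{proof}
Write $E=F+\ol F$ with a complex divisor $F$, and let $p\in X(\R)$. The
complex Jacobian is divisible, so $F-\deg(F)p+\dv(\psi)=2H$ for some
$\psi\in\C(X)^*$ and some complex divisor $H$. Take $\rho=\psi\ol\psi$
and $G=\deg(F)p+H+\ol H$.
\end{proof}

\begin{lab}\label{format}
Let $V$ be the space of real polynomials of degree $\le1$ on $\R^n$.
For $S\subset\R^n$ put $P(S)=\{f\in V\colon f|_S\ge0\}$. A
\emph{family} $Z$ is a finite multiset of points in $\R^n$, and we
write
$$\Delta_Z(f)\>=\>\diag\bigl(f(z)\bigr)_{z\in Z}\qquad(f\in V).$$
We say that a cone $P\subset V$ has \emph{format} $(b,Z)$ if there are
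an integer $0\le b'\le b$ and a linear subspace
$\Lambda\subset V\times\Sym_{b'+|Z|}(\R)$ such that
$$P\>=\>\{f\in V\colon(f,B)\in\Lambda\text{ for some }B\succeq0\},$$
and such that the lower right $|Z|\times|Z|$ block of $B$ is
$\Delta_Z(f)$ for every $(f,B)\in\Lambda$. The \emph{size} of the
format is $b+|Z|$.

Two rules follow by forming block diagonal matrices. A point that
occurs in $Z$ may be repeated. And if $P_i$ has format $(b_i,Z_i)$ for
$i=1,2$, then $P_1\cap P_2$ has format $(b_1+b_2,Z_1\sqcup Z_2)$.
\end{lab}

\begin{lem}\label{dual}
If $S\ne\varnothing$ and $P(S)$ has a format of size $N$, then
$\ol{\conv(S)}$ has a semidefinite representation of size $N$.
\end{lem}

\begin{proof}
This is standard duality. Choose $(f_0,B_0)\in\Lambda$ with
$B_0\succeq0$ of maximal rank. Whenever $(f,B)\in\Lambda$ and
$B\succeq0$, the range of $B$ lies in that of $B_0$. Restricting to
matrices with this property, we may assume $B_0\succ0$. A point $x$
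lies in $\ol{\conv(S)}$ if and only if the linear form
$(f,B)\mapsto f(x)$ on $\Lambda$ is nonnegative whenever $B\succeq0$.
Since $B_0\succ0$, the Hahn--Banach theorem shows that this holds if
and only if there is $A\succeq0$ with $f(x)=\Tr(AB)$ for all
$(f,B)\in\Lambda$. These equations define an affine space of pairs
$(x,A)$. Parametrizing it gives the representation.
\end{proof}

\section{Representations from dividing curves}\label{s:trace}

\begin{lab}\label{gabard}
A curve $X$ as in \ref{signs} is \emph{dividing} if
$X(\C)\setminus X(\R)$ is disconnected. A real morphism
$t\colon X\to\PP^1$ is \emph{separating} if $t^{-1}(\PP^1(\R))=X(\R)$.
Such a morphism is unramified at real points, as one sees from the local
form $z\mapsto\pm z^k$. We use two known theorems.
\begin{itemize}
\item[(a)]
A dividing curve of genus $g$ with $r$ circles has a separating
morphism of degree at most $(g+r+1)/2$ (Gabard \cite{ga}). For our main
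theorem, Ahlfors' bound $g+1$ \cite{ah} would be enough.
\item[(b)]
A symmetric matrix over $\R[t]$ that is positive semidefinite at every
real point has the form $H^TH$, with $H$ a rectangular matrix over
$\R[t]$ (see \cite{clr}).
\end{itemize}
\end{lab}

\begin{lem}\label{cover}
Let $X_0$ be a curve as in \ref{signs}, of genus $g$. Let
$\Sigma\subset X_0(\R)$ be a closed semi-algebraic set without isolated
points, having $c\ge1$ connected components. There are a dividing curve
$X$, a real morphism $\varphi\colon X\to X_0$ of degree $\le2$ with
$\varphi(X(\R))=\Sigma$, ramified over the boundary points of $\Sigma$,
and a separating morphism $X\to\PP^1$ of degree $\le g+c$.
\end{lem}

\begin{proof}
The set $X_0(\C)\setminus X_0(\R)$ has at most two components, and each
real point is in the closure of each of them. So if
$\Omega=X_0(\C)\setminus\Sigma$ is disconnected, then $\Sigma=X_0(\R)$
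and $X_0$ is dividing. In this case take $X=X_0$ and apply
\ref{gabard}(a).

Let $\Omega$ be connected, and let $\Sigma$ consist of $k$ arcs and $l$
circles. Glue two copies $\Omega\times\{\pm\}$ crosswise along
$\Sigma$. This gives a connected double cover $X$ of $X_0(\C)$,
branched at the $2k$ end points, and hence of genus $2g-1+k$. The map
$(z,\pm)\mapsto(\ol z,\mp)$ extends to an antiholomorphic involution of
$X$. Over a small disc around an interior point of $\Sigma$, the upper
half of either copy is glued to the lower half of the other, so the
involution acts as complex conjugation on both resulting discs.
Therefore its fixed set is $\varphi^{-1}(\Sigma)$. This set consists of
$k+2l$ circles, and its complement is disconnected. Now \ref{gabard}(a)
gives a separating morphism of degree $\le g+k+l$.
\end{proof}

\begin{prop}\label{start}
Let $C\subset\A^n$ be a geometrically irreducible curve of degree $d$
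and genus $g$. Let $\Sigma\subset\wt C(\R)$ be closed and
semi-algebraic, without isolated points and with $c\ge1$ connected
components. Let $S\subset C(\R)$ be the image of the affine part of
$\Sigma$. Then $P(S)$ has format $(d,Z)$ for a family $Z$ of at most
$g+c$ points of $S$.
\end{prop}

\begin{proof}
Elements of $V$ pull back to elements of $L(D)$, where $D\ge0$ is the
divisor at infinity on $\wt C$, of degree $d$. Let $D'$ arise from $D$
by lowering the multiplicity by one at each interior point of $\Sigma$
where it is odd. Then $P(S)$ is contained in the subspace $V'\subset V$
of elements that pull back to $L(D')$.

Take $\varphi\colon X\to\wt C$ and a separating morphism $t$ of degree
$e\le g+c$ from Lemma \ref{cover}. Let $R$ be the ramification divisor
of $t$. Both $R$ and $\varphi^*D'$ have even multiplicities at real
points. So Lemma \ref{half} gives $\rho\ge0$ and $G$ with
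$$R-\varphi^*D'+\dv(\rho)\>=\>2G.$$
Write $t_*\cO_X(G)\cong\bigoplus_{i=1}^e\cO(-a_i)$. Since
$\deg(R)=2g_X-2+2e$, comparing Euler characteristics gives
$\sum_ia_i=\frac12\deg(\varphi^*D')\le d$. The splitting provides
$u_1,\dots,u_e\in\R(X)$ that form a basis of $t_*\cO_X(G)$ over $\A^1$,
such that the $t^{-a_i}u_i$ form a basis at infinity. For $f\in V'$ put
$$F_f\>=\>\bigl(\Tr_{\R(X)/\R(t)}(\rho fu_iu_j)\bigr)_{i,j}.$$
The trace maps $t_*\cO_X(R)$ into $\cO_{\PP^1}$. Hence the
$(i,j)$-entry of $F_f$ is a polynomial in $t$ of degree $\le a_i+a_j$.

For all but finitely many $\tau\in\R$, the fibre of $t$ over $\tau$
consists of $e$ real points $y_k$, whose images form a family $Z_\tau$
in $S$, and
\begin{equation}\label{diagonalize}
F_f(\tau)\>=\>\Theta_\tau^T\,\Delta_{Z_\tau}(f)\,\Theta_\tau
\end{equation}
with the invertible matrix
$\Theta_\tau=\bigl(\sqrt{\rho(y_k)}\,u_i(y_k)\bigr)_{k,i}$. After
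translating $t$ we may assume that this holds for $\tau=0$. Since
$\varphi(X(\R))=\Sigma$, an element $f\in V'$ lies in $P(S)$ if and
only if $F_f\succeq0$ on $\R$. Taking $f=1$ shows $a_i\ge0$ for all
$i$.

In a factorization $F_f=H^TH$, the $i$-th column of $H$ has degree
$\le a_i$. By \ref{gabard}(b), therefore, $f\in P(S)$ if and only if
there is a matrix $B\succeq0$, indexed by the pairs $(i,\alpha)$ with
$0\le\alpha\le a_i$, such that
$$(F_f)_{ij}\>=\>\sum_{\alpha,\beta}B_{i\alpha,j\beta}\,
t^{\alpha+\beta}\quad\text{for all }i,j.$$
These conditions are linear in $(f,B)$, and $B$ has size
$e+\sum_ia_i$. They force the block $\alpha=\beta=0$ of $B$ to be
$F_f(0)$. By \eqref{diagonalize}, a fixed change of basis turns this
block into $\Delta_{Z_0}(f)$.
\end{proof}

\section{The folding method}\label{s:fold}

\begin{lab}\label{close}
Two families $Z_1,Z_2$ of the same cardinality $m$ will be called
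\emph{$\delta$-close} if there is a linear subspace
$U\subset\R^{Z_1}\times\R^{Z_2}$ with $\dim(U)\ge m-\delta$ such that
\begin{equation}\label{isotropic}
\sum_{z\in Z_1}f(z)u_z^2\>=\>\sum_{z\in Z_2}f(z)u_z^2
\qquad(f\in V,\ u\in U).
\end{equation}
Taking $f=1$ shows that both projections $J_i\colon U\to\R^{Z_i}$ are
injective.
\end{lab}

\begin{lem}\label{cancel}
Let $z\in\R^n$. The families $Z_1\sqcup\{z\}$ and $Z_2\sqcup\{z\}$ are
$\delta$-close if and only if $Z_1$ and $Z_2$ are.
\end{lem}

\begin{proof}
Let $u',u''$ be the coordinates that belong to the two added points.
Let $w$ be the vector with $w'=w''=1$ and all other coordinates zero.
If $U$ serves for $Z_1,Z_2$, then $U\oplus\R w$ serves for the larger
families.

Conversely let $U$ serve for the larger families, and put
$U_0=\{u\in U\colon u'=u''\}$. Deleting the two coordinates maps $U_0$
onto a space that satisfies \eqref{isotropic} for $Z_1,Z_2$. If
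$w\notin U$, this map is injective. If $w\in U$, its kernel is $\R w$,
and polarizing \eqref{isotropic} with $f=1$ shows $U_0=U$. In both
cases the image has dimension $\ge\dim(U)-1$.
\end{proof}

\begin{prop}\label{split}
Let $\Gamma\subset\A^n$ be a curve of degree $\delta$. Let $Z$ be a
family in $\Gamma(\R)$ with an even number of members on each connected
component. Then $Z=Z_1\sqcup Z_2$ with $Z_1$ and $Z_2$ $\delta$-close.
\end{prop}

\begin{proof}
By Lemma \ref{cancel} we may remove pairs of equal points, and so
assume that $Z$ is a set. Form a bipartite graph as follows. Its
vertices are the circles of $\wt\Gamma$ and the points of $\Gamma(\R)$
that are singular or belong to $Z$. Each real point $p$ of $\wt\Gamma$
over such a point $x$ is an edge, joining $x$ to the circle through
$p$. Two vertices on the same connected component of $\Gamma(\R)$ are
connected in the graph. So each component of the graph contains an even
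number of points of $Z$.

Pair these points off, join the pairs by paths in a spanning forest,
and add the paths modulo $2$. We get a set $T$ of edges, forming a
forest, in which exactly the points of $Z$ have odd degree. There is a
decomposition $T=T^+\sqcup T^-$ such that the signs alternate around
each circle, and such that at each vertex $x\in\Gamma(\R)$ the numbers
of positive and negative edges differ by at most one. Indeed, go
through each tree starting from a root. At every vertex at most one
edge has received a sign before, and this sign can be extended as
required. By Lemma \ref{cancel} it suffices to show that the images of
$T^+$ and $T^-$ in $\R^n$, as families, are $\delta$-close.

Taking direct sums of the spaces $U$, we may treat the irreducible
components of $\Gamma$ separately. So assume that $X=\wt\Gamma$ is as
in \ref{signs}, of genus $g$. Let $D$ be its divisor at infinity, which
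has degree $\delta$ and is disjoint from $T$. Orient the circles.
Choose a real rational differential $\omega\ne0$ whose sign changes
from $-$ to $+$ at the points of $T^+$, from $+$ to $-$ at the points
of $T^-$, and nowhere else. Regarding $T$ as a reduced divisor,
$\dv(\omega)+T$ has even multiplicity at each real point. After
multiplying $\omega$ by a nonnegative function, Lemma \ref{half} allows
us to assume
$$\dv(\omega)\>=\>2G+2D-T$$
for some divisor $G$.

For $u\in L(G)$ and $f\in V$, the differential $fu^2\omega$ has at most
simple poles, all of them in $T$. Let $p\in T^\pm$, let $\gamma$ be the
multiplicity of $p$ in $G$, and let $\zeta$ be an oriented local
coordinate at $p$. Then
$\omega=(\pm\kappa\zeta^{2\gamma-1}+\cdots)\,d\zeta$ with $\kappa>0$,
and $u=a\zeta^{-\gamma}+\cdots$ with $a\in\R$. Put $u_p=\sqrt\kappa\,a$.
The residue of $fu^2\omega$ at $p$ is $\pm f(p)u_p^2$. By the residue
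theorem, the image $U$ of the linear map $L(G)\to\R^T$,
$u\mapsto(u_p)$ satisfies \eqref{isotropic}. The kernel of this map is
$L(G-T)$. Since $G-T\le\dv(\omega)-G$, the Riemann--Roch theorem gives
$$\dim(U)\>\ge\>\ell(G)-\ell(\dv(\omega)-G)\>=\>\deg(G)+1-g
\>=\>\tfrac12|T|-\delta.\qedhere$$
\end{proof}

\begin{lem}\label{fold}
If $P$ has format $(b,Z_1\sqcup Z_2)$, and if $Z_1$ and $Z_2$ are
$\delta$-close, then $P$ has format $(2b+4\delta,Z_1)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be as in \ref{format} and $U,J_1,J_2$ as in \ref{close}.
Fix a basis of $U$ and put
$R=J_1^T\Delta_{Z_1}(f)J_1=J_2^T\Delta_{Z_2}(f)J_2$. Extend the
resulting basis of $J_1U\oplus J_2U$ to a basis of the whole space. In
this basis, the matrix of any pair $(f,B)\in\Lambda$ has the shape
\begin{equation}\label{arrow}
B\>=\>\begin{pmatrix}A&B_1^T&B_2^T\\B_1&R&0\\B_2&0&R\end{pmatrix}
\end{equation}
with $A$ of size $\le b+2\delta$. Let $\Lambda'$ be the linear space of
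all pairs $(f,B')$, with a symmetric matrix
$$B'\>=\>\begin{pmatrix}Y_{11}&Y_{12}&W_1^T\\Y_{21}&Y_{22}&W_2^T\\
W_1&W_2&\Delta_{Z_1}(f)\end{pmatrix},$$
such that $(f,B)\in\Lambda$ for the matrix \eqref{arrow} with
$A=Y_{11}+Y_{22}$ and $B_i=J_1^TW_i$. We show that $\Lambda'$ again
defines $P$.

If $B'\succeq0$, then
$\bigl(\begin{smallmatrix}Y_{ii}&B_i^T\\B_i&R\end{smallmatrix}\bigr)
\succeq0$ for $i=1,2$. After inserting zero rows and columns these two
matrices add up to $B$, so $B\succeq0$.

Conversely let $(f,B)\in\Lambda$ with $B\succeq0$. Then
$\Delta_{Z_1}(f)\succeq0$. There are matrices $X_i$ with $B_i=RX_i$,
and the Schur complement $A_0=A-X_1^TRX_1-X_2^TRX_2$ is positive
semidefinite. Put $M=(J_1X_1,\ J_1X_2,\ I)$. Then
$$B'\>=\>M^T\Delta_{Z_1}(f)M+\diag(A_0,0,0)$$
is positive semidefinite, and $(f,B')\in\Lambda'$.
\end{proof}

\begin{cor}\label{iterate}
Let $P$ have format $(b,Z)$. Assume that $Z$ lies in a union of $q$
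connected components of $\Gamma(\R)$, where $\Gamma$ is a curve of
degree $\delta$. Put $\beta=b+4\delta$.
\begin{itemize}
\item[(a)]
For every integer $k\ge0$, the cone $P$ has a format $(2^k\beta,Z')$
where $|Z'|\le2^{-k}|Z|+q$ and every point of $Z'$ occurs in $Z$.
\item[(b)]
$P$ has a format of size at most $\beta+3\sqrt{\beta|Z|}+q$.
\end{itemize}
\end{cor}

\begin{proof}
Repeat at most $q$ points to make the number of points on each
component even. Then apply Proposition \ref{split} and Lemma
\ref{fold}. This doubles $b+4\delta$, and it replaces $|Z|$ by a number
$\le\frac12(|Z|+q)$. Doing so $k$ times proves (a). For (b) take the
least $k\ge0$ with $4^k\beta\ge|Z|$. Then
$2^k\beta\le\beta+2\sqrt{\beta|Z|}$ and $2^{-k}|Z|\le\sqrt{\beta|Z|}$.
\end{proof}

\begin{example}
For a finite set $Z$, the cone $P(Z)$ has format $(0,Z)$. So the convex
hull of any $v$ points on the curve $(t,t^2,\dots,t^d)$ has a
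semidefinite representation of size $4d+6\sqrt{dv}+1$. For $d=2$ the
order $\sqrt v$ is known from Kwan, Sauermann and Zhao \cite{ksz}, who
achieve it with diagonal matrices.
\end{example}

\section{Connecting the components of a curve}\label{s:connect}

\begin{lab}\label{topology}
We begin in the plane. As in polynomial partitioning \cite{gk}, we
apply a theorem of Borsuk--Ulam type to a sphere of polynomials. The
following two results are used.
\begin{itemize}
\item[(a)]
(Ky Fan \cite{fan}; see \cite{st} for this form.) Let $A_1,\dots,A_k$
be open subsets of the sphere $S^M$ with $A_i\cap(-A_i)=\varnothing$,
such that the sets $\pm A_i$ cover $S^M$. Then there are indices
$i_0<\dots<i_M$ and a point $x$ with $(-1)^jx\in A_{i_j}$ for all $j$.
\item[(b)]
(Arnold's inequalities \cite{ar}, in the refined form given in
\cite{wi}, \cite{vi}.) Call an oval of a nonsingular real projective
plane curve \emph{nonempty} if it has another oval in its interior. If
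the curve has degree $2m$, it has at most $\frac12(m-1)(m-2)+1$
nonempty even ovals and at most $\frac12(m-1)(m-2)$ nonempty odd ovals.
We only need that the total number is at most $m^2$.
\end{itemize}
\end{lab}

\begin{prop}\label{plane}
For any set $Z$ of $r\ge1$ points in $\R^2$ there is a real polynomial
$Q\ne0$ of degree $\le20\sqrt r$ such that $Z$ lies in one connected
component of the real zero set of $Q$.
\end{prop}

\begin{proof}
By a \emph{loop} we mean a simple closed polygon that avoids $Z$ and
encloses exactly one point of $Z$. Let $m=\lceil\sqrt{2r}\,\rceil$, so
$2m\le5\sqrt r$. We first claim that some polynomial $Q_1\ne0$ of
degree $\le2m$ has a zero on every loop.

Assume this is false. Let $S^M$ be the unit sphere in the space of
polynomials of degree $\le2m$, so $M+1=(m+1)(2m+1)$. For a loop
$\gamma$ let $A_\gamma\subset S^M$ be the open set of polynomials that
are positive on $\gamma$. Finitely many of the sets $\pm A_\gamma$
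cover $S^M$. Order the corresponding loops first by the point they
enclose, and then by the enclosed area. By \ref{topology}(a) there are
loops $\gamma_0<\dots<\gamma_M$ and a polynomial $Q$ with $(-1)^jQ>0$
on $\gamma_j$. After a small perturbation, $Q$ defines a nonsingular
projective curve of degree $2m$.

Suppose that $\gamma_j$ and $\gamma_{j+1}$ enclose the same point $z$.
They are disjoint, so $\gamma_j$ lies inside $\gamma_{j+1}$. Since $Q$
changes sign between them, the annulus they bound contains an oval that
encloses $\gamma_j$. This oval encloses $z$ and no other point of $Z$.
If $n_z$ of the loops enclose $z$, we therefore find at least $n_z-2$
nonempty ovals, and different points $z$ give different ovals. Their
total number is at least $M+1-2r>m^2$. This contradicts
\ref{topology}(b), and the claim is proved.

Next we show by induction on $r$ that there is a nonzero polynomial of
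degree $\le18\sqrt r$ for which each point of $Z$ lies on an unbounded
component of the zero set. For the empty set take the constant $1$.
Otherwise take $Q_1$ as above. Small loops show that $Q_1$ vanishes on
$Z$. For a bounded component $E$ of $\{Q_1=0\}$ that meets $Z$, let
$\widehat E$ be the union of $E$ and the bounded components of
$\R^2\setminus E$. Then $\widehat E$ contains at least two points of
$Z$. For otherwise the outer boundary of a small polygonal neighborhood
of $E$ would be a loop without zeros of $Q_1$.

Any two of the sets $\widehat E$ are nested or disjoint, so at most
$r/2$ of them are minimal. Pick a point in each minimal one, and let
$Q_2$ be given by the inductive hypothesis for these points. Each
$\widehat E$ meets an unbounded component of $\{Q_2=0\}$, and this
component must meet $E$. Hence $Q_1Q_2$ has the required property, and
its degree is at most $5\sqrt r+18\sqrt{r/2}\le18\sqrt r$.

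Finally, multiply by the equation of a circle that encloses $Z$.
\end{proof}

We now pass to curves in $n$-space. The estimate \eqref{halphen} below
is a variant of Halphen's bound for space curves (see \cite{gp}), with
a proof that also covers pairs of conjugate curves. The differentiation
in \ref{lift} is akin to the use of foci in lifting problems \cite{cc}.

\begin{prop}\label{connect}
Let $C\subset\A^n$ be a curve of degree $d$, irreducible over $\R$, and
let $r$ be the number of connected components of $C(\R)$. There is a
curve $\Gamma\subset\A^n$ containing $C$ such that $C(\R)$ meets only
$O(d^{3/2})$ connected components of $\Gamma(\R)$, and such that
$\delta=\deg(\Gamma)$ satisfies
$$\delta=O(d^{5/4}),\qquad\delta r=O(d^3).$$
\end{prop}

If $r\le25d^{3/2}$ we can take $\Gamma=C$. So assume $r>25d^{3/2}$; in
particular $d\ge2$. The proof occupies the rest of this section.

\begin{lab}\label{surface}
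Let $C'$ be a complex irreducible component of $C$. For a linear map
$p\colon\C^n\to\C^3$ let $s(p)$ be the least degree of a nonzero
polynomial that vanishes on $p(C')$. Polynomials of degree $\le k$ span
a space of dimension $\le kd+1$ on $C'$. Taking $k=s(p)-1$ gives
$\binom{s(p)+2}3\le s(p)d$, so $s(p)^2\le6d$. The function $s(p)$
attains its maximum $s$ on a nonempty Zariski open set of maps. After
shrinking this set, each of its members maps $C$ birationally to a
curve of degree $d$ and is injective on $\Sing(C)$. We call these maps
\emph{general}.

Let $p$ be general, and let $F$ be a polynomial of degree $s$ that
vanishes on $p(C')$. It is irreducible over $\C$, by minimality. It
also vanishes on all of $p(C)$. Otherwise $C$ has a second complex
component, which contains $C(\R)$ and on which $F\circ p$ has at most
$sd$ zeros. This would give $r\le sd\le\sqrt6\,d^{3/2}$.

Now fix a real general map $p$. Passing to the real or imaginary part,
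we may assume that $F$ is real. Choose real linear coordinates $X,Y,U$
on $\A^3$ in which $F$ is monic of degree $s$ in $U$, and write
$p=(x,y,u)$. By minimality and conjugation, the derivative $F_U$
vanishes identically on no complex component of $p(C)$. So $F_U\circ p$
has at most $(s-1)d$ zeros on $C$.

Let $W=\{F=0\}\subset\A^3$. Let $\wt W$ be the minimal resolution of
the normalization of its complex projective closure, and let $H$ be the
pull-back of a plane, so $H^2=s$. A canonical divisor on $\wt W$ is
$(s-4)H-E$, where $E$ lies over the singular locus. The divisor $E$ is
effective: its image on the normalization is the conductor, and $-E$ is
nef on the exceptional curves, so the negativity lemma
\cite[Lemma 3.39]{km} applies. Let $C_1\subset\wt W$ be the strict
transform of the closure of $p(C)$. Then $H\cdot C_1=d$ and
$E\cdot C_1\ge0$. Adjunction and the Hodge index theorem give
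$$2p_a(C_1)-2\>\le\>\frac{d^2}s+(s-4)d.$$
Since $C_1$ has at most two irreducible components, the genus $g$ of
$C$ satisfies $g+|\Sing(C_1)|\le p_a(C_1)+1$. The singular points of
$C$ at which $F_U\circ p\ne0$ give distinct singular points of $C_1$.
Using \eqref{harnack} and $s^2\le6d$ we obtain
\begin{equation}\label{halphen}
r\>\le\>p_a(C_1)+2+sd\>\le\>\frac{d^2}{2s}+\frac{3sd}2
\>\le\>\frac{10d^2}s.
\end{equation}
As $r>25d^{3/2}$, it follows that $3s^2<d$.
\end{lab}

\begin{lab}\label{lift}
We lift $W$ back to $\A^n$. Let $x_1,\dots,x_n$ be the coordinates of
$\A^n$. For $\lambda$ in a small ball around $0\in\C^n$, the map
$p_\lambda=(x,\,y,\,u+\sum_i\lambda_ix_i)$ is general. So
$p_\lambda(C)$ lies on an irreducible surface $F^\lambda=0$ of degree
$s$. Since $3s^2<d$, B\'ezout's theorem shows:
\begin{itemize}
\item[$(*)$]
\emph{Every polynomial of degree $\le3s$ that vanishes on
$p_\lambda(C)$ is divisible by $F^\lambda$.}
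\end{itemize}
In particular, $F^\lambda$ spans the kernel of the pull-back map from
polynomials of degree $\le s$ to functions on $C$. This linear map
depends polynomially on $\lambda$. After shrinking the ball we may
therefore normalize $F^\lambda$ to be monic of degree $s$ in $U$. It is
then holomorphic in $\lambda$ and real for real $\lambda$, and $F^0=F$.

Denote derivatives with respect to $\lambda_i$ by a subscript $i$, and
omit the superscript $\lambda$ for the moment. Differentiating the
identity $F^\lambda\circ p_\lambda=0$ on $C$ once and twice, we get
$$F_i+x_iF_U=0,\qquad F_{ij}+x_iF_{jU}+x_jF_{iU}+x_ix_jF_{UU}=0$$
on $C$. Hence the polynomial
$$H_{ij}\>=\>F_U^2F_{ij}-F_UF_iF_{jU}-F_UF_jF_{iU}+F_iF_jF_{UU}$$
vanishes on $p_\lambda(C)$. Its degree in $X,Y,U$ is less than $3s$, so
it is divisible by $F^\lambda$, by $(*)$.

Let $W^\circ=W\cap\{F_U\ne0\}$. Define a real morphism
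$\Phi\colon W^\circ\to\A^n$ by $\Phi_i=-F_i/F_U$, taken at $\lambda=0$.
Then $\Phi(p(z))=z$ for every $z\in C$ with $p(z)\in W^\circ$. Applying
$(*)$ to the components of $F_U\cdot(p\circ\Phi-\mathrm{id})$ shows
$p\circ\Phi=\mathrm{id}$, so $\Phi$ is injective.

Fix $w=(X,Y,U)\in W^\circ(\C)$. Let $\xi(\lambda)$ be the local
solution of $F^\lambda(X,Y,\xi)=0$ with $\xi(0)=U$. Implicit
differentiation gives $\xi_i(0)=\Phi_i(w)$ and
$\xi_{ij}=-H_{ij}/F_U^3=0$. Therefore
$$F^\lambda\Bigl(X,\ Y,\ U+\sum_i\lambda_i\Phi_i(w)\Bigr)\>=\>0$$
near $\lambda=0$, and hence on the whole ball by the identity theorem.
As $F^\lambda$ has total degree $s$ and is monic of degree $s$ in $U$,
its roots in $U$ are bounded by a constant times $1+|X|+|Y|$. Take for
$\lambda$ the origin and small multiples of the unit vectors. It
follows that each $|\Phi_i|$ is bounded by a constant times $1+|X|+|Y|$
on $W^\circ(\C)$.

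Consequently, let $B\subset W$ be an irreducible complex curve that
meets $W^\circ$. On the nonsingular projective model of $B$, the poles
of all the $\Phi_i$ are bounded by the divisor at infinity. So
\emph{the closure of $\Phi(B\cap W^\circ)$ is a curve of degree at most
$\deg(B)$}.
\end{lab}

\begin{proof}[Proof of Proposition \ref{connect}]
All but at most $sd$ components of $C(\R)$ contain a point $z$ with
$p(z)\in W^\circ$. Let $Z$ consist of one such point from each of them.
Choose $\epsilon>0$ with $F_U(p(z))^2>\epsilon$ for all $z\in Z$. By
Proposition \ref{plane} there is $Q(X,Y)\ne0$ of degree $\le20\sqrt r$
such that the points $(x(z),y(z))$, $z\in Z$, lie on one component of
$\{Q=0\}$. Fix a point $o$ on this component. The curve
$$B\>=\>W\cap\{Q\cdot(F_U^2-\epsilon)=0\}$$
has degree $\le s(20\sqrt r+2s)$. Let $\Gamma$ be the union of $C$ and
the Zariski closure of $\Phi(B\cap W^\circ)$. By \ref{lift} and
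\eqref{halphen},
$$\delta\>\le\>d+20s\sqrt r+2s^2\>=\>O(d\sqrt s).$$
Hence $\delta=O(d^{5/4})$ and $\delta r=O(d^3/\sqrt s)=O(d^3)$.

The set $N=\{w\in\R^3\colon F(w)=0,\ F_U(w)^2=\epsilon\}$ has at most
$2s(4s-1)^2$ connected components, by Milnor's bound \cite{mi}. The
projection $W(\R)\to\R^2$ is proper, and it is a local homeomorphism on
$W^\circ(\R)$. Given $z\in Z$, choose a path from $(x(z),y(z))$ to $o$
inside $\{Q=0\}$. It can be lifted to $W(\R)$, starting at $p(z)$,
until the lift either reaches $N$ or ends at one of the at most $s$
points over $o$. Both this lift and $N$ lie in
$B(\R)\cap W^\circ(\R)$, which $\Phi$ maps continuously into
$\Gamma(\R)$. Therefore $C(\R)$ meets at most
$sd+s+32s^3=O(d^{3/2})$ components of $\Gamma(\R)$.
\end{proof}

\section{Main theorem}\label{s:main}

\begin{thm}\label{main}
There is an absolute constant $A$ with the following property. Let
$C\subset\A^n$ be a curve of degree $d$, and let $S\subset C(\R)$ be a
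semi-algebraic set with $c$ connected components. Then the closed
convex hull of $S$ has a semidefinite representation of size
$$A\bigl(d^{3/2}+\sqrt{dc}\,\bigr).$$
\end{thm}

\begin{proof}
We may assume that $S$ is closed and nonempty. By Lemma \ref{dual} it
suffices to find a format of this size for $P(S)$.

First let $C$ be irreducible over $\R$. Let $S_0$ be the set of
isolated points of $S$, so $P(S_0)$ has format $(0,S_0)$ and
$|S_0|\le c$. If $S\ne S_0$, then $C$ is geometrically irreducible. In
this case let $\Sigma\subset\wt C(\R)$ be the closure of the preimage
of $S\setminus(S_0\cup\Sing(C))$. It has no isolated points, and its
affine part maps onto $S\setminus S_0$. A component of $\Sigma$ that
contains no point over $\Sing(C)$ or at infinity maps onto a component
of $S$, and distinct ones have distinct images. By \ref{curves},
$\Sigma$ therefore has at most $c+O(d^2)$ components. Proposition
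\ref{start} and \ref{format} show, in either case, that $P(S)$ has a
format $(d,Z)$ with $Z$ in $C(\R)$ and $|Z|=O(c+d^2)$.

Let $r$ be the number of components of $C(\R)$, and put
$e=|Z|+r=O(c+d^2)$. If $r\le\sqrt{de}$, then Corollary
\ref{iterate}(b), applied to the curve $C$, gives a format of size
$$5d+3\sqrt{5de}+r\>=\>O\bigl(d^{3/2}+\sqrt{dc}\,\bigr).$$

Assume $r>\sqrt{de}$. We fold first along $C$, and then along the curve
$\Gamma$ of Proposition \ref{connect}. Choose $k\ge0$ with
$e/r\le2^k<2e/r$. By Corollary \ref{iterate}(a), $P(S)$ has a format
$(10de/r,\,Z')$ with $Z'$ in $C(\R)$ and $|Z'|\le2r$. Put
$\beta=10de/r+4\deg(\Gamma)$. By Proposition \ref{connect},
$$\beta\>\le\>10\sqrt{de}+O(d^{5/4}),\qquad
\beta|Z'|\>\le\>20de+O(d^3),$$
and $Z'$ meets $O(d^{3/2})$ components of $\Gamma(\R)$. Corollary
\ref{iterate}(b), applied to $\Gamma$, gives a format of size
$O(\sqrt{de}+d^{3/2})$. This settles the irreducible case.

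In general let $C_1,\dots,C_m$ be the irreducible components of $C$
over $\R$, of degrees $d_i$. Let $S_i=S\cap C_i(\R)$ have $c_i$
connected components. A component of $S_i$ that meets no other $C_j$ is
a component of $S$, and $C_i$ meets the other $C_j$ in at most
$d_i(d-d_i)$ points. So $\sum_ic_i\le c+d^2$. Since
$P(S)=\bigcap_iP(S_i)$, the sizes of the formats add up. By the
Cauchy--Schwarz inequality,
$$\sum_i\bigl(d_i^{3/2}+\sqrt{d_ic_i}\,\bigr)\>\le\>
d^{3/2}+\sqrt{d(c+d^2)}\>\le\>2d^{3/2}+\sqrt{dc}.$$
This proves the theorem.
\end{proof}

\begin{cor}\label{whole}
For every curve $C\subset\A^n$ of degree $d$, the closed convex hull of
$C(\R)$ has a semidefinite representation of size $O(d^{3/2})$. The
same holds for any union of connected components of $C(\R)$.
\end{cor}

\begin{proof}
Here $c=O(d^2)$, by \ref{curves}.
\end{proof}

For closed sets we also get a quantitative form of the Helton--Nie
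conjecture in the plane.

\begin{cor}
Let $K\subset\R^2$ be a closed convex semi-algebraic set whose boundary
lies on a curve of degree $d$. Then $K$ has a semidefinite
representation of size $O(d^{3/2})$.
\end{cor}

\begin{proof}
This is clear for the plane and for a half-plane. In all other cases
$K$ is the convex hull of its boundary, and the boundary has at most
two connected components.
\end{proof}

\begin{rem}\label{final}
The exponent in Corollary \ref{whole} cannot be lowered below $1$.
Indeed, the rational normal curve of even degree $d$ requires size
$1+d/2$ (\cite{av}, see also \cite{s:nspace}). In the situation of
Proposition \ref{start}, the size $d+g+c$ has this linear order
whenever $g+c=O(d)$. We do not know whether size $O(d)$ is possible for
all curves. Folding alone will not prove it, because it does not
decrease the product $b\,|Z|$ of a format, and in Proposition
\ref{start} this product can be of order $d^3$.
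\end{rem}

\begin{thebibliography}{99}

\bibitem{akp}
D.~Agostini, M.~Kummer, J.~Park: Ulrich sheaves and determinantal
representations for higher secant varieties of curves.
arXiv:2607.22247.

\bibitem{ah}
L.~V.~Ahlfors: Open Riemann surfaces and extremal problems on compact
subregions. Comment.\ Math.\ Helv.\ \textbf{24} (1950), 100--134.

\bibitem{ar}
V.~I.~Arnold: On the arrangement of ovals of real plane algebraic
curves, involutions of four-dimensional smooth manifolds, and the
arithmetic of integral quadratic forms. Funct.\ Anal.\ Appl.\
\textbf{5} (1971), 169--176.

\bibitem{av}
G.~Averkov: Optimal size of linear matrix inequalities in semidefinite
approaches to polynomial optimization. SIAM J.\ Appl.\ Algebra Geom.\
\textbf{3} (2019), 128--151.

\bibitem{bn}
A.~Ben-Tal, A.~Nemirovski: On polyhedral approximations of the
second-order cone. Math.\ Oper.\ Res.\ \textbf{26} (2001), 193--205.

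\bibitem{cc}
L.~Chiantini, C.~Ciliberto: A few remarks on the lifting problem.
Ast\'erisque \textbf{218} (1993), 95--109.

\bibitem{clr}
M.-D.~Choi, T.~Y.~Lam, B.~Reznick: Real zeros of positive semidefinite
forms~I. Math.\ Z.\ \textbf{171} (1980), 1--26.

\bibitem{fan}
K.~Fan: A generalization of Tucker's combinatorial lemma with
topological applications. Ann.\ of Math.\ \textbf{56} (1952), 431--437.

\bibitem{ga}
A.~Gabard: Sur la repr\'esentation conforme des surfaces de Riemann \`a
bord et une caract\'erisation des courbes s\'eparantes. Comment.\
Math.\ Helv.\ \textbf{81} (2006), 945--964.

\bibitem{gp}
L.~Gruson, C.~Peskine: Genre des courbes de l'espace projectif. Lecture
Notes in Math.\ \textbf{687}, Springer, 1978, 31--59.

\bibitem{gk}
L.~Guth, N.~H.~Katz: On the Erd\H{o}s distinct distances problem in the
plane. Ann.\ of Math.\ \textbf{181} (2015), 155--190.

\bibitem{hk}
C.~Hanselka, M.~Kummer: Positive Ulrich sheaves. arXiv:2008.00201.

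\bibitem{he}
D.~Henrion: Semidefinite representation of convex hulls of rational
varieties. arXiv:0901.1821.

\bibitem{jz}
A.~Jindal, A.~Zalar: Operator Fej\'er--Riesz theorems with gaps and
degree bounds. arXiv:2611.02967.

\bibitem{km}
J.~Koll\'ar, S.~Mori: \emph{Birational Geometry of Algebraic
Varieties}. Cambridge Univ.\ Press, 1998.

\bibitem{ks}
M.~Kummer, R.~Sinn: Hyperbolic secant varieties of $M$-curves.
arXiv:2002.00486.

\bibitem{ksz}
M.~Kwan, L.~Sauermann, Y.~Zhao: Extension complexity of low-dimensional
polytopes. Trans.\ Amer.\ Math.\ Soc.\ \textbf{375} (2022), 4209--4250.

\bibitem{mi}
J.~Milnor: On the Betti numbers of real varieties. Proc.\ Amer.\ Math.\
Soc.\ \textbf{15} (1964), 275--280.

\bibitem{s:one}
C.~Scheiderer: Convex hulls of curves of genus one. Adv.\ Math.\
\textbf{228} (2011), 2606--2622.

\bibitem{s:curves}
C.~Scheiderer: Semidefinite representation for convex hulls of real
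algebraic curves. SIAM J.\ Appl.\ Algebra Geom.\ \textbf{2} (2018),
1--25. arXiv:1208.3865.

\bibitem{s:shadows}
C.~Scheiderer: Spectrahedral shadows. SIAM J.\ Appl.\ Algebra Geom.\
\textbf{2} (2018), 26--44.

\bibitem{s:soc}
C.~Scheiderer: Second-order cone representation for convex sets in the
plane. arXiv:2004.04196.

\bibitem{s:nspace}
C.~Scheiderer: Convex hulls of curves in $n$-space. arXiv:2410.02359.

\bibitem{st}
G.~Simonyi, G.~Tardos: Local chromatic number, Ky Fan's theorem, and
circular colorings. Combinatorica \textbf{26} (2006), 587--626.

\bibitem{vi}
O.~Ya.~Viro: Progress in the topology of real algebraic varieties over
the last six years. Russian Math.\ Surveys \textbf{41}:3 (1986),
55--82.

\bibitem{wi}
G.~Wilson: Hilbert's sixteenth problem. Topology \textbf{17} (1978),
53--73.

\bibitem{witt}
E.~Witt: Zerlegung reeller algebraischer Funktionen in Quadrate.
Schiefk\"orper \"uber reellem Funktionenk\"orper. J.\ Reine Angew.\
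Math.\ \textbf{171} (1934), 4--11.

\end{thebibliography}

\end{document}
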